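\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tv}{d_{\rm TV}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{An intermediate phase of the toric code\\ under biased noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the toric code with independent single-qubit Pauli errors, where $X$ and $Z$ each have a small probability $r/2$ and the probability of no error exceeds that of $Y$ by $\theta$. We prove that, as $\theta$ decreases, the stored information is lost in two separate steps. The quantum information disappears at $\theta=r^{1/4+o(1)}$, while two classical bits remain protected until $\theta$ is of order $r^{1/2}$.
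\end{abstract}

\section{Introduction}

We consider the toric code on $\mathbb T=(\Z/L\Z)^2$, $L$ even, with one qubit at each site. The faces are coloured as a chessboard. A black face carries the product of $X$ over its four corners and a white face the product of $Z$. Pauli operators are taken modulo phases, and $\chi_P(h)$ is $1$ or $-1$ according to whether $P$ and $h$ commute or anticommute.

Let $\cS$ be the group generated by the faces and $\cN$ the group of Pauli operators which commute with $\cS$. The quotient $\cN/\cS$ has 16 elements. It is generated by $X_h,Z_h,X_v,Z_v$, the products of $X$ or $Z$ along one row or one column. The operators $Y_h=X_hZ_h$ and $Y_v=X_vZ_v$ commute. We call $\cF$ the group which they generate together with $\cS$. An element of $\cN$ commutes with all of $\cF$ if and only if it belongs to $\cF$.

The error $e=(e_q)_{q\in\mathbb T}$ has independent components with law
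\begin{equation}\label{noise}
\P(X)=\P(Z)=\frac r2,\qquad \P(I)=\frac{1-r+\theta}2,\qquad \P(Y)=\frac{1-r-\theta}2,
\end{equation}
where $0\le\theta\le 1-r$. After exchanging $Y$ and $Z$, this is the XY, or tailored, surface code under biased dephasing \cite{TBF}. Its bias is $\eta=\P(Y)/r$ and its total error rate is $p=(1+r-\theta)/2$.

The decoder sees the syndrome, that is, the signs $\chi_S(e)$ with $S\in\cS$. For $P\in\cN\setminus\cS$ we set
\begin{equation}
\Delta(P)=\E\,\big|\E[\chi_P(e)\mid\text{syndrome}]\big|,
\end{equation}
so that the best decoder recovers the eigenvalue of $P$ with probability $(1+\Delta(P))/2$. We call $P$ \emph{protected} if $\Delta(P)\ge1-e^{-cL}$, and \emph{lost} if $\Delta(P)\le e^{-cL}$, for some $c>0$ and all large even $L$. Throughout, $\lambda=\log(1/r)$.

\begin{thm}\label{main}
There are $C$ and $r_0>0$ such that the following holds for $0<r<r_0$.
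\begin{itemize}
\item[(i)] If $\theta\ge r^{1/4}\lambda$, every $P\in\cN\setminus\cS$ is protected.
\item[(ii)] If $Cr^{1/2}\le\theta\le r^{1/4}\lambda^{-2}$, every $P\in\cF\setminus\cS$ is protected and every $P\in\cN\setminus\cF$ is lost.
\item[(iii)] If $\theta\le r^{1/2}/C$, every $P\in\cN\setminus\cS$ is lost.
\end{itemize}
\end{thm}

Thus the code is a quantum memory in (i), a memory for exactly two classical bits in (ii), and no memory in (iii). The entropy of the coset $e\cS$ given the syndrome tends to $0$, $2$ and $4$ bits respectively. In the usual parameters, the two changes occur at $\frac12-p=\eta^{-1/4+o(1)}$ and at $\frac12-p\asymp\eta^{-1/2}$. The hashing point, where \eqref{noise} has entropy one bit and where a single threshold was expected, is $\theta\sim(2r\lambda)^{1/2}$. It lies inside the intermediate phase.

The proof uses Peierls estimates on coarse cells, whose size is different in each of the four bounds. A Peierls argument on single qubits does not work here, because for small $\theta$ a $Y$ error costs almost nothing. The idea is the following.

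When $r=0$, the syndrome leaves one unknown sign on each row and each column. When $r>0$ these signs become one-dimensional chains, with kinks at a typical distance $1/r$. Two chains which cross are coupled very weakly, with signal to noise ratio $\theta^2$. Along a piece of length $1/r$ these couplings add up to $\theta^2/r$. When this ratio is large the chains order, and this protects $\cF$.

To recover the rest one must also locate the $X$ and $Z$ errors. Each of them puts a kink on its row and a kink on its column, and a kink can be placed along its line only to within $\theta^{-2}$. When $r\theta^{-4}$ is large there are many ways to match row kinks with column kinks. We show that the competing matchings differ by loops which wind around the torus. This is the main step of the paper.

The result leaves several questions open:
\begin{itemize}
\item Is each transition sharp, and can the logarithms around $r^{1/4}$ be removed?
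\item At which bias do the two transitions separate? Our $r_0$ is not explicit.
\item Does the intermediate phase survive errors in the measurement of the syndrome?
\end{itemize}

\noindent{\bf Comments.}
Decoding was related to random spin systems in \cite{DKLP}, and for general Pauli noise to a random eight-vertex, or Ashkin--Teller, model in \cite{Bombin}. Tuckett et al.\ \cite{Tuckett} proved that the threshold of the planar code is $p=1/2$ when $r=0$. They also gave numerical evidence that it follows the hashing bound at every bias. Approximate self-duality points to the same value \cite{Dua}; see \cite{English} for a recent study of duality and thresholds. In \cite{Xiao} the symmetry between $X$ and $Z$ is taken to imply a single threshold. In our regime $X_h$ and $Z_h$ are indeed lost together, but their product survives.

The non-random Ashkin--Teller model has a phase in which only the product of its two spins is ordered \cite{Pfister,ADG}. For the toric code, phases in which the fermion loops $Y_h,Y_v$ proliferate were constructed from correlated two-qubit errors \cite{WWW,SP}. Errors symmetric in $X$ and $Z$ are studied in \cite{CG}. We know of no earlier proof of such a phase for independent single-qubit errors.

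Several of our tools are known. Coarse-graining on intervals long enough for a weak coupling between chains to add up is used for layered Ising models in \cite{FMMPV}, and the comparison of signs between blocks in \cite{AMMSS}. Lemma \ref{erasure} is a variant of information percolation \cite{PW}, which was applied to stabilizer states in \cite{YKVL}. Lemma \ref{gauss} rests on the smoothing of lattice Gaussians \cite{MR}. The matching problem is a geometric relative of planted matching \cite{MMX}.

\section{Loops and cells}

At a site $q$, the north-east and south-west faces act by the same operator $T_q\in\{X,Z\}$. For a Pauli operator $h$ we put
\[
a_q(h)=\chi_Y(h_q),\qquad b_q(h)=\chi_{T_q}(h_q).
\]
These two signs determine $h_q$. A site is \emph{rare} if $e_q\in\{X,Z\}$, that is, if $a_q(e)=-1$. Given the rare sites, the signs $\xi_q=b_q(e)$ are independent. Their mean is $0$ at rare sites and $\theta'=\theta/(1-r)$ elsewhere.

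A \emph{loop configuration} $\tau$ assigns signs to the edges of $\mathbb T$ so that $\tau_N\tau_E\tau_S\tau_W=1$ at every site, where the subscripts name the four incident edges. The edges with $\tau=-1$ then form an even subgraph. We denote its pair of winding numbers by $[\tau]\in(\Z/2\Z)^2$. Since $L$ is even, $[-\tau]=[\tau]$. Define a Pauli operator $g(\tau)$ by
\begin{equation}\label{gtau}
a_q(g(\tau))=\tau_N\tau_S=\tau_E\tau_W,\qquad b_q(g(\tau))=\tau_N\tau_E .
\end{equation}
This map is multiplicative. It sends the boundary of a face to the operator of that face, and a row or a column to the product of $Y$ along it. Hence its image is $\cF$, and $[\tau]$ is the class of $g(\tau)$ in $\cF/\cS$.

It is convenient to hide the error behind a random codeword. Let $g$ be uniform in $\cN$ and independent of $e$, and put $y=ge$. Given $e$, the operator $y$ is uniform among those with the syndrome of $e$. Since $\chi_P(g)=\chi_P(y)\chi_P(e)$, we get
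\begin{equation}\label{hide}
\Delta(P)=\E\,\big|\E[\chi_P(g)\mid y]\big| .
\end{equation}

A \emph{partition at scale $k$} divides $\mathbb T$ into an $n\times n$ array of rectangles, called \emph{cells}, with $n=\lfloor L/k\rfloor$ and sides between $k$ and $2k$. The scale will depend only on $r$, and $L$ will be large. Two cells are \emph{adjacent} if they share a side or a corner, and connectedness refers to this relation. A \emph{path} of cells steps through sides only. Each cell will be declared good or bad.
\begin{itemize}
\item A random set of bad cells is \emph{$\epsilon$-dilute} if each cell is bad with probability at most $\epsilon$, and the states of cells at mutual distances greater than $50$ in the array are independent.
\item A set of bad cells is \emph{sparse} if every connected set of at least $n/4$ cells contains more good cells than bad ones.
\end{itemize}

The second part of the next lemma is the usual cluster argument for codes with local checks, as in \cite{KP}.

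\begin{lem}\label{sparse}
Suppose that the bad set is sparse.
\begin{itemize}
\item[(a)] There are two closed paths of good cells, winding once horizontally and once vertically. They intersect, and their union meets every closed path with nonzero winding.
\item[(b)] Attach some bits to each cell. Let $\cC$ be a group of words defined by parity checks, each of which involves mutually adjacent cells. Let $\cC_0\subset\cC$ be a subgroup containing every word of $\cC$ supported on a connected set of fewer than $n/4$ cells. If $\hat w$ agrees with $w\in\cC$ on the good cells, then any $w^*\in\cC$ which differs from $\hat w$ on the least number of cells belongs to $w\,\cC_0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Every bad cluster has fewer than $n/4$ cells, so its outer boundary is a contractible circuit of good cells. Start from a straight closed path and use these circuits to avoid the clusters. The other claims hold because two closed paths with nonzero intersection number share a cell.

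(b) Let $S$ be a connected component of the support of $ww^*$. The restriction of $ww^*$ to $S$ is in $\cC$, so we may replace $w^*$ by $w$ on $S$. The word $w^*$ differs from $\hat w$ on every good cell of $S$, while $w$ differs from $\hat w$ only on bad cells. By minimality at least half of $S$ is bad. Thus $|S|<n/4$, and the restriction is in $\cC_0$.
\end{proof}

\section{Decoding bounds}

In this section we construct two decoders, which use the same local estimate on two different scales.

\begin{thm}\label{dec}
Given $\epsilon>0$, there is $C$ such that for all small $r$ the following holds. In each of the two cases below there are a partition, an $\epsilon$-dilute bad set, and a function of $y$ which equals the stated quantity whenever the bad set is sparse.
\begin{itemize}
\item[(a)] $\theta\ge r^{1/4}\lambda$, and the quantity is the coset $g\cS$.
\item[(b)] $\theta\ge Cr^{1/2}$, and the quantity is $(\chi_{Y_h}(g),\chi_{Y_v}(g))$.
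\end{itemize}
\end{thm}

We first describe the estimate. Given an integer $\ell$, take a partition at scale $\lfloor\ell/6\rfloor$. For each cell choose an $\ell\times\ell$ square $R$, its \emph{window}, which contains the cell and the eight adjacent ones.

Multiplying $g$ by row and column operators which avoid $R$, we see that $g$ agrees on $R$ with an element of $\cS$. Hence \eqref{gtau} represents $g$ on $R$ by signs $\tau$ on the edges which meet $R$. These signs are unique up to $\tau\to-\tau$.

Define $\tau^0$ to be $1$ on the first edge of each row and each column of $R$. Continue it along these lines by the rule $\tau^0_N\tau^0_S=\tau^0_E\tau^0_W=a_q(y)$. Let $A_i$ and $B_j$ be the values of $\tau$ on the first edge of column $i$ and of row $j$. On a column with no rare site in $R$ we have $\tau=A_i\tau^0$, and on such a row $\tau=B_j\tau^0$. For $q=(i,j)\in R$ put
\[
M_{ij}=b_q(y)\,\tau^0_N\tau^0_E .
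\]
Then
\begin{equation}\label{M}
M_{ij}=A_iB_j\,\zeta_q\,\xi_q ,
\end{equation}
where the sign $\zeta_q$ depends only on the rare sites of $R$, and equals $1$ if neither line through $q$ contains one.

Choose signs $\alpha_i,\beta_j$ which maximize $\sum\alpha_i\beta_jM_{ij}$. Our estimate $\hat\tau$ equals $\alpha_i\tau^0$ on column $i$ and $\beta_j\tau^0$ on row $j$. It is a function of $y$.

\begin{proof}[Proof of Theorem \ref{dec}(a)]
Take $\ell=\lfloor(r\lambda)^{-1/2}\rfloor$. A window contains a rare site with probability at most $1/\lambda$. Suppose that it contains none.

Let $(\alpha,\beta)\ne\pm(A,B)$. After a global change of sign, $(\alpha,\beta)$ differs from $(A,B)$ in $u$ columns and $v$ rows with $1\le t=u+v\le\ell$. The number of sites where $\alpha_i\beta_j\ne A_iB_j$ is $t\ell-2uv\ge t\ell/2$. By Hoeffding's inequality, the sum of $\xi_q$ over these sites is nonpositive with probability at most $e^{-\theta^2t\ell/4}$. Since $\theta^2\ell\ge\lambda^{3/2}/2$, the probability that this happens for some $(\alpha,\beta)$ is at most
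\[
\big(1+e^{-\theta^2\ell/4}\big)^{2\ell}-1\longrightarrow0\qquad(r\to0).
\]

Call a cell good if its window has no rare site and all these sums are positive. This depends only on the error in the window, so the bad set is $\epsilon$-dilute for small $r$. For a good cell $\hat\tau=\pm\tau$, which determines $g$ on the cell.

We now apply Lemma \ref{sparse}(b) with $\cC=\cN$ and $\cC_0=\cS$. Its hypothesis holds: an element of $\cN$ supported on fewer than $n/4$ cells avoids some row and some column, so it commutes with $\cN$ and lies in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}(b)]
Take $\ell=\lfloor1/(Cr)\rfloor$ and $\delta=C^{-1/2}$. By Markov's inequality, with probability at least $1-\delta$ a window has at most $\delta\ell$ rare sites. Given the rare sites, Hoeffding's inequality gives
\begin{equation}\label{hoeff}
\max_{\alpha,\beta}\Big|\sum_{q=(i,j)\in R}\alpha_i\beta_j\,\zeta_q(\xi_q-\E\xi_q)\Big|\le3\ell^{3/2}
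\end{equation}
except with probability $2\cdot4^\ell e^{-9\ell/2}$. Call the window \emph{regular} if both events occur. This again depends only on the error in the window.

We have $\theta^2\ell\ge C/2$, so $3\ell^{3/2}\le5\delta\theta'\ell^2$. In a regular window at most $2\delta\ell^2$ sites share a line with a rare site. By \eqref{M} and \eqref{hoeff}, for all $\alpha,\beta$,
\[
\Big|\sum\alpha_i\beta_jM_{ij}-\theta'(\alpha\cdot A)(\beta\cdot B)\Big|\le9\delta\theta'\ell^2 .
\]
The maximizer therefore satisfies $(\alpha\cdot A)(\beta\cdot B)\ge(1-18\delta)\ell^2$. For one of the two choices of the sign of $\tau$, it follows that $\hat\tau=\tau$ outside $10\delta\ell$ columns and $10\delta\ell$ rows. We make this choice in every regular window, and an arbitrary choice in the others.

Let $c'$ be the right or upper neighbour of a cell $c$. The configurations $\tau$ of their windows differ on the overlap by a constant sign $t_{cc'}$. The product of $t$ around each elementary square of cells is $1$, since the four windows overlap. Also $\chi_{Y_h}(g)$ is the product of $\tau_E\tau_W$ along a row. This product telescopes, and equals the product of $t$ along a row of cells. The same holds for $Y_v$ and a column.

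Define $\hat t_{cc'}$ by a majority vote, comparing the two estimates $\hat\tau$ on the vertical edges of $c$. If $C$ is large and both windows are regular, then $\hat t_{cc'}=t_{cc'}$.

Attach $t_{cc'}$ to $c$. Call $c$ good if its own window and those of its right and upper neighbours are regular. For $C$ large and $r$ small the bad set is $\epsilon$-dilute. Let $\cC$ consist of the sign systems with product $1$ around every elementary square, and $\cC_0$ of those which also have product $1$ along rows and columns. Lemma \ref{sparse}(b) then recovers the two products of $t$.
\end{proof}

\section{Information bounds}

We now bound from above the information that $y$ carries about $g$. Mutual information is measured in bits.

\begin{thm}\label{info}
Given $\epsilon>0$, there is $C$ such that for all small $r$ the following holds. In each of the cases
\begin{itemize}
\item[(a)] $\theta\le r^{1/2}/C$ and $P\in\cF\setminus\cS$,
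\item[(b)] $\theta\le r^{1/4}\lambda^{-2}$ and $P\in\cN\setminus\cF$,
\end{itemize}
there are a partition and an $\epsilon$-dilute bad set, defined on an auxiliary probability space, such that
\begin{equation}\label{infobound}
I(\chi_P(g);y)\le\P(\text{the bad set is not sparse}).
\end{equation}
\end{thm}

Both cases start by replacing the weak signal at every site with a perfect signal at a few sites. \emph{Mark} each site independently with probability $\kappa=\theta'^2\le2\theta^2$. Let $\tilde y$ consist of the set of marks, the values $g_q$ at marked sites, and the signs $a_q(y)$ at unmarked sites.

\begin{lem}\label{erasure}
For every function $U$ of $g$, we have $I(U;y)\le I(U;\tilde y)$.
\end{lem}

\begin{proof}
We use the strong data processing inequality for the binary symmetric channel \cite{AG}: if $V$ is a sign and $\xi$ is a sign of mean $\theta'$ independent of $(U,V)$, then $I(U;V\xi)\le\theta'^2I(U;V)$.

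Replace $y_q$ by $\tilde y_q$ one site at a time. By the chain rule it suffices to show that $I(U;y_q)\le I(U;\tilde y_q)$ conditionally on the observations at the other sites. Write $a=a_q(y)$. Let $V=b_q(g)$ if $a=a_q(g)$, and let $V$ be a fresh fair sign otherwise. Given $(g,a)$, the sign $b_q(y)$ has the law of $V\xi$. Hence
\[
I(U;y_q)=I(U;a)+I(U;b_q(y)\mid a)\le I(U;a)+\kappa\,I(U;g_q\mid a).
\]
The right side is $(1-\kappa)I(U;a)+\kappa I(U;g_q)$, which is $I(U;\tilde y_q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{info}(a)]
Generate the signs $a_q(e)$ as follows. Each site is a \emph{hole} with probability $2r$. The sign is fair at holes and equals $1$ elsewhere. We reveal the holes to the observer, which can only increase the information.

The observer then knows the values $\chi_h(g)$ for all $h$ such that $h_q\in\{I,Y\}$ at unmarked sites and $h_q=I$ at unmarked holes, and nothing else about $g$. As $g$ is uniform in $\cN$, the sign $\chi_P(g)$ is independent of these values unless one such $h$ lies in $P\cS$. In that case $h=g(\tau)$ with $[\tau]\ne0$, and by \eqref{gtau}
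\begin{equation}\label{adm}
\begin{gathered}
\tau_N=\tau_S,\quad\tau_E=\tau_W\quad\text{at unmarked sites},\\
\tau_N=\tau_E=\tau_S=\tau_W\quad\text{at unmarked holes}.
\end{gathered}
\end{equation}
We shall define the bad cells so that no such $\tau$ exists when they are sparse.

\emph{Cores.} Write the set of holes as $H_1\cup H_2$, where $H_1,H_2$ are independent Bernoulli sets of density at least $r$. Let $\ell=\lceil K_0/r\rceil$, where $K_0\ge8$ is a large absolute constant, and let $k=\lceil\lambda^2\rceil$. Take a partition at scale $k\ell$, and divide each cell into $k\times k$ \emph{blocks} with sides between $\ell$ and $2\ell$. Note that $\kappa\ell$ is as small as we wish when $C$ is large.

A column of a block is \emph{clean} if it has no mark in that block or in the blocks just above and below. Clean rows are defined in the same way. Join a clean column and a clean row of a block when they meet in a site of $H_1$. The block is \emph{regular} if one component of this graph, the \emph{core}, contains $9/10$ of its columns and $9/10$ of its rows.

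A block is regular with probability at least $1-e^{-c\ell}$. Indeed, with such a probability $98\%$ of the lines of each kind are clean, and any $\ell/50$ columns and $\ell/50$ rows meet in a site of $H_1$. The second statement holds because $2^{4\ell}(1-r)^{\ell^2/2500}$ is exponentially small for large $K_0$. For any union of components, either it or its complement then has fewer than $\ell/50$ columns and fewer than $\ell/50$ rows. This forces one component to contain all the other clean lines.

By \eqref{adm}, $\tau$ has a single value on the core of a regular block. Two regular blocks with a common side have a core line in common, so their values agree.

\emph{Chains.} A \emph{chain} is a lattice path which uses no edge twice and consists of straight runs, such that the junctions between runs are distinct marked sites and the interior sites of the runs are unmarked. It is \emph{blocked} if some interior site of a run belongs to $H_2$ and lies on a core line of its block transversal to the run.

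For a given cell, let $R$ be its union with the eight adjacent cells. Call the cell good if all blocks of $R$ are regular and every chain in $R$ from the cell to the boundary of $R$ is blocked.

Fix runs of lengths $t_1,\dots,t_j$ with distinct junctions. The junctions are marked with probability $\kappa^{j-1}$. Condition on the marks and on $H_1$, and suppose that all blocks of $R$ are regular. A run of length $t$ crosses at least $(t-5\ell)_+/2$ core lines, and each site is interior to at most two runs. The chain is therefore unblocked with probability at most
\[
(1-r)^{\sum_i(t_i-5\ell)_+/4}\le e^{-2\sum_i(t_i/\ell-5)_+}.
\]
There is an absolute constant $C_1$ with $4\sum_{t\ge1}e^{t/\ell-2(t/\ell-5)_+}\le C_1\ell$. Choose $C$ so that $C_1\ell\kappa\le1/2$. A chain which reaches the boundary of $R$ has $\sum t_i\ge(k-1)\ell$, so the cell is bad with probability at most
\[
9k^2e^{-c\ell}+|R|\,e^{1-k}\sum_{j\ge1}(C_1\ell)^j\kappa^{j-1}.
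\]
This tends to $0$ as $r\to0$. Thus the bad set is $\epsilon$-dilute.

Suppose that it is sparse and that $\tau$ satisfies \eqref{adm} with $[\tau]\ne0$. The core value is the same in all the regions $R$ along the two paths of Lemma \ref{sparse}(a). Replacing $\tau$ by $-\tau$ if necessary, we may assume that it is $+1$.

Decompose the edges with $\tau=-1$ into closed trails which go straight at unmarked sites. One of them has nonzero winding. It therefore visits a cell on one of the two paths, and leaves the corresponding region $R$. Cutting this part of the trail at the marks and erasing loops gives a chain, which must be blocked. At the blocking site \eqref{adm} forces all four signs to be $+1$, a contradiction. With Lemma \ref{erasure} this proves \eqref{infobound}.
\end{proof}

The rest of the section proves Theorem \ref{info}(b). We shall resample the rare sites without changing $\tilde y$. From now on
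\begin{equation}
s=\lceil\lambda^2\rceil,\qquad m=\lceil5s\,r^{-1/2}\rceil,\qquad m_0=\lfloor m/2\rfloor,\qquad K=2\lceil1/r\rceil .
\end{equation}
Terms $o(1)$ tend to zero with $r$, uniformly in $L$ and in $\theta\le r^{1/4}\lambda^{-2}$. Note that $\kappa m=o(1)$ and $s^2/m_0^2\le r/2$.

Take a partition at scale $Km$, and divide each cell into $K\times K$ blocks with sides between $m$ and $2m$. Index the blocks by pairs $(i,j)$, starting at a corner of a cell, and call a block even or odd according to the parity of $i+j$.

The \emph{lines} of an even block are its columns, prolonged through the blocks just above and below. The lines of an odd block are its rows, prolonged through the blocks on its left and right. Lines of different blocks are regarded as distinct even when they overlap. If two blocks have a common side, every line of one meets every line of the other in one site. This site is in the even block for a horizontal pair, and in the odd block for a vertical pair.

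A cell is \emph{sound} if each of its blocks has at least $m_0+1$ lines without marks. This has probability at least $1-K^2e^{-cm}=1-o(1)$. In each block of a sound cell, call the first $m_0$ such lines \emph{main} and the next one \emph{spare}. We use three kinds of objects.
\begin{itemize}
\item An \emph{inner link} is a pair of blocks with a common side in the same sound cell.
\item A \emph{bridge} is one fixed such pair across the common side of two sound cells. Inner links and bridges are both called links.
\item A \emph{source} is a block $(i,j)$ of a sound cell with $i$ and $j$ even. Its \emph{partner} is the block $(i+1,j)$.
\end{itemize}

Realize the rare sites as the sites with an odd number of points in a Poisson process of intensity $-\frac12\log(1-2r)\ge r$. Given the marks, we split off independent Poisson processes of intensity $s^2/m_0^2$ per site. For each link we take one on the crossings of the main lines of its two blocks. For each source we take one on the crossings of its spare line with the main lines of its partner. This is possible because no site is used more than twice. The remaining points are \emph{idle}.

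A link $l$ thus carries a Poisson number $N_l$ of points, with mean $s^2$. A source carries a Poisson number with mean $\mu=s^2/m_0$, where $\mu=o(1)$ and $K\mu\to\infty$. Call a source \emph{free} if it carries $0$ or $2$ points. The points of the other sources are also declared idle.

Every non-idle point has two \emph{labels}, namely the two lines used to define it. Given the number of points of each link and source, the main labels are independent and uniform among the main lines of their blocks.

For a bridge write $N_l=2j_l+\sigma_l$ with $\sigma_l\in\{0,1\}$. The Poisson law $\pi$ of mean $s^2$ is a mixture of uniform laws on pairs $\{2j,2j+1\}$, up to a mass $\sum_j|\pi(2j)-\pi(2j+1)|=o(1)$. We can therefore declare each bridge \emph{open}, independently and with probability $1-o(1)$, so that for an open bridge $\sigma_l$ is a fair bit independent of $j_l$.

Let $\cG_0$ record the marks, the idle points, which sources are free, which bridges are open, all $j_l$, and the bits $\sigma_l$ of the other bridges.

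Orient links from even to odd blocks, and let $\dv N$ be the net inflow at each block of a sound cell, computed from its inner links. Define the vector
\begin{equation}\label{W}
W=\dv N+2\sum_w\delta_w ,
\end{equation}
where $w$ runs over the partners of those free sources of the cell which carry two points. Up to sign, $W_v$ is the number of points of inner links and free sources having a main line of $v$ as a label. The coordinates of $W$ have an even sum. The next two lemmas show that this parity is essentially all that $W$ can reveal about the bridges.

\begin{lem}\label{gauss}
For any two blocks $v,w$ of a sound cell,
\[
\tv(\dv N,\ \dv N+\delta_v-\delta_w)=o(1).
\]
\end{lem}

\begin{proof}
We first reduce to discrete Gaussian variables. By Stirling's formula, a Poisson variable of mean $s$ equals $s+k$ with probability at least $cs^{-1/2}e^{-k^2/s}$ when $|k|\le s/2$. So its law has a component of fixed positive mass which is a shifted and truncated discrete Gaussian.

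The count $N_l$ is a sum of $s$ such variables. Up to an error $e^{-cs}$ in total variation, it is therefore the sum of a variable with weights $e^{-k^2/s}$ on $\Z$ and an independent integer. Since $K^2e^{-cs}=o(1)$, we may suppose that the $N_l$ are independent with these weights.

For a real flow $f$ on the inner links, let $\P_f$ be the law on integer flows with weights $e^{-|N-f|^2/s}$. Let $\Gamma$ be the lattice of integer flows with zero divergence, which is generated by the faces of the $K\times K$ grid. Let $\Pi$ be the orthogonal projection on the complement of its span. If $N^0$ is an integer flow with divergence $z$, then
\begin{equation}\label{theta}
\P_f(\dv N=z)\ \propto\ e^{-|\Pi(N^0-f)|^2/s}\sum_{\gamma\in\Gamma}e^{-|\gamma+(1-\Pi)(N^0-f)|^2/s}.
\end{equation}
The first factor depends only on $z-\dv f$. By Poisson summation the second is constant up to a relative error at most $\sum_{\omega\in\Gamma^*\setminus\{0\}}e^{-\pi^2s|\omega|^2}$.

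A vector $\omega$ of the dual lattice $\Gamma^*$ is determined by its circulations around the faces. These are integers whose squares sum to at most $8|\omega|^2$. The relative error is thus at most
\[
\Big(\sum_{k\in\Z}e^{-sk^2}\Big)^{K^2}-1=o(1).
\]
Hence, up to $o(1)$ in total variation, the law of $\dv N$ under $\P_f$ depends only on $\dv f$.

Take two flows with divergence $\delta_v-\delta_w$. The first, $f$, is the unit flow along a path. Under $\P_f$ the divergence has the shifted law in the statement. The second, $f'$, is the electrical flow. Its energy $|f'|^2$ is an effective resistance of the grid, which is $O(\log K)$.

The normalizing constant of $\P_{f'}$ is at most that of $\P_0$, again by Poisson summation. So the relative entropy of $\P_0$ with respect to $\P_{f'}$ is at most $|f'|^2/s=o(1)$. Pinsker's inequality concludes the proof.
\end{proof}

\begin{lem}\label{shift}
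Condition on $\cG_0$, and consider a sound cell with at least $K^2/8$ free sources. If $z$ is an integer vector on its blocks with even sum and $\|z\|_1\le4$, then $\tv(W,W+z)=o(1)$.
\end{lem}

\begin{proof}
By Lemma \ref{gauss} and the triangle inequality, it suffices to treat $z=2\delta_v$.

The free sources are occupied independently with probability $\mu^2/(2+\mu^2)$. The number $J$ of occupied ones is binomial, and its variance tends to infinity because $K\mu\to\infty$. Occupying one more source, chosen uniformly among the empty ones, changes the law of the occupied set by $\tv(J,J+1)=o(1)$.

This operation adds $2\delta_w$ to $W$, for a random block $w$ independent of the counts $N_l$. Conditionally on the sources and on $w$, two applications of Lemma \ref{gauss} replace $2\delta_w$ by $2\delta_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{info}(b)]
\emph{Good cells.} Call a cell \emph{ready} if it and its four neighbours are sound, it has at least $K^2/8$ free sources, and its four bridges are open. This event is in $\cG_0$ and has probability $1-o(1)$.

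Let $\sigma\in\{0,1\}^4$ be the bits of the bridges of a ready cell, and let $v_l$ be their endpoints in the cell. Put
\[
Q=W+\sum_l\pm\,\sigma_l\,\delta_{v_l},
\]
with the sign $+$ at odd blocks and $-$ at even ones. Given $\cG_0$, knowing $Q$ is the same as knowing, for each block of the cell, how many non-idle points have one of its main lines as a label.

Let $\nu_\sigma$ be the law of $Q$ given $\cG_0$ and $\sigma$, and let $|\sigma|\in\{0,1\}$ be the parity of $\sigma$. By Lemma \ref{shift}, the eight laws with a given parity are within $o(1)$ of each other. Taking their minimum, we find a deterministic $\delta=o(1)$ and probability measures $\nu^0,\nu^1$ such that
\begin{equation}\label{minor}
\nu_\sigma\ge(1-\delta)\,\nu^{|\sigma|}\qquad\text{for all }\sigma.
\end{equation}
The supports of $\nu^0$ and $\nu^1$ are disjoint, since the sum of the coordinates of $Q$ has parity $|\sigma|$.

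We may thus give every cell a coin with success probability $1-\delta$, independent of the other coins, of $\cG_0$ and of the bridge bits, in such a way that in a ready cell with a successful coin $Q$ has law $\nu^{|\sigma|}$. Call such a cell good. The bad set is $\epsilon$-dilute for small $r$.

Let $\cG$ be generated by $\cG_0$, the coins, the bits of all bridges which do not join two good cells, and the number of non-idle points labelled by each main line. Given their totals in each block, these last numbers are multinomial and carry no further information on the bits.

Given $\cG$, the likelihood of the remaining bits is therefore proportional to the product of $\nu^{|\sigma|}(Q)$ over the good cells. So these bits are uniform, subject only to one parity constraint at each good cell.

\emph{Resampling.} Let $\omega$ denote all the randomness just described, which is independent of $g$. Let $\omega'$ be a conditionally independent copy given $\cG$, also independent of $g$. Let $D$ be the union, with multiplicities, of the non-idle points of $\omega$ and $\omega'$.

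Every line is the label of an even number of points of $D$. For main lines this follows from the definition of $\cG$, and for spare lines from the definition of a free source. On each line, join these points in consecutive pairs by straight segments. Let $\tau=-1$ on the edges which are covered an odd number of times.

At a site which occurs $k$ times in $D$, we have $\tau_N\tau_S=\tau_E\tau_W=(-1)^k$. Hence $\tau$ is a loop configuration, and $a_q(g(\tau))=-1$ exactly at the sites which are rare in one sample but not in the other. The segments contain no marks, so $g(\tau)$ is the identity at every marked site.

It follows that $(g,\omega)$ and $(g\,g(\tau),\omega')$ produce the same observation $\tilde y$. They also have the same law, because $g$ is uniform in $\cN$. For any function $F$ with $|F|\le1$ we obtain
\begin{equation}\label{flip}
\E\big[\chi_P(g)F(\tilde y)\big]=\E\big[\chi_P(g(\tau))\,\chi_P(g)F(\tilde y)\big].
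\end{equation}

We compute $[\tau]$ on cuts which follow the sides of the cells. The segments on the lines of a block cross a side of that block as many times, modulo $2$, as there are points of $D$ with a label in this block lying beyond that side. Along our cuts, these are exactly the points of the bridges. So $[\tau]$ is the winding of the set of bridges where $\sigma_l\ne\sigma'_l$.

Given $(g,\omega)$, this set is a uniformly distributed even subgraph of the graph of good cells. If the bad set is sparse, Lemma \ref{sparse}(a) shows that its winding is uniform in $(\Z/2\Z)^2$. Since $P\notin\cF$, the character $\chi_P$ is nontrivial on $\cF/\cS$. Therefore $\chi_P(g(\tau))$ has conditional mean zero on this event, and \eqref{flip} gives
\[
\E\,\big|\E[\chi_P(g)\mid\tilde y]\big|\le\P(\text{the bad set is not sparse}).
\]
For a fair sign, the left side is an upper bound on $I(\chi_P(g);\tilde y)$. Lemma \ref{erasure} now yields \eqref{infobound}.
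\end{proof}

\section{Peierls estimates}

It remains to show that the bad sets of the two previous sections are sparse with high probability.

\begin{prop}\label{peierls}
There is an absolute constant $\epsilon_0>0$ such that an $\epsilon_0$-dilute bad set is sparse with probability at least $1-2n^2e^{-n/4}$.
\end{prop}

\begin{proof}
There are at most $n^2(8e)^k$ connected sets of $k$ cells, and each has at most $2^k$ subsets. A subset with at least $k/2$ cells contains at least $k/(2\cdot101^2)$ cells at mutual distances greater than $50$. The probability that the bad set is not sparse is therefore at most
\[
n^2\sum_{k\ge n/4}\Big(16e\,\epsilon_0^{1/(2\cdot101^2)}\Big)^k .
\]
We choose $\epsilon_0$ so that the term in parentheses is at most $e^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Apply Theorems \ref{dec} and \ref{info} with $\epsilon=\epsilon_0$, and take the larger of the two constants $C$. The scale of each partition does not depend on $L$. By Proposition \ref{peierls}, each bad set is then sparse except with probability $e^{-cL}$, for large $L$.

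By \eqref{hide}, Theorem \ref{dec}(a) shows that every $P\in\cN\setminus\cS$ is protected when $\theta\ge r^{1/4}\lambda$. In the same way, Theorem \ref{dec}(b) shows that every $P\in\cF\setminus\cS$ is protected when $\theta\ge Cr^{1/2}$.

For $P\notin\cS$ the sign $\chi_P(g)$ is fair, so \eqref{hide} and Pinsker's inequality give $\Delta(P)^2\le2I(\chi_P(g);y)$. By Theorem \ref{info}(b), every $P\in\cN\setminus\cF$ is lost when $\theta\le r^{1/4}\lambda^{-2}$. For small $r$ this range contains $\theta\le r^{1/2}/C$, where Theorem \ref{info}(a) shows that every $P\in\cF\setminus\cS$ is lost as well. These four statements give (i), (ii) and (iii). \qed

\end{document}
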